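# Complete reducibility and rationality for conformal extensions of admissible affine vertex operator algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U$ be a simple vertex operator superalgebra in which a tensor product of admissible affine vertex operator algebras is conformally embedded. We prove that a weak $U$-module is completely reducible whenever the positive affine Chevalley generators act locally finitely on it. It follows that $U$ is rational for a family of Virasoro elements. For $V_k(\mathfrak g)$ itself, we classify the irreducible modules of this kind and determine all Virasoro elements for which it is rational.

## 1. Introduction

Rationality is a central hypothesis in the modular invariance theory of vertex operator algebras. It concerns graded modules, so it depends on the Virasoro element. At a non-integral admissible level, the simple affine vertex algebra $V_k(\mathfrak g)$ is not rational for its canonical Virasoro element $\omega$. Nevertheless its highest weight characters have modular properties [KW], and its category $\mathcal O$ is semisimple, as conjectured in [AM] and proved by Arakawa [A2]. For $\mathfrak g=sl_2$, Dong, Li and Mason [DLM2] recovered rationality by changing the Virasoro element.

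Lin [Lin] treated every simple Lie algebra. At admissible level, [Lin, Theorem 3.9] gives complete reducibility of the weak modules on which the positive subalgebra $\hat{\mathfrak n}_+$ acts locally nilpotently. By [Lin, Theorem 3.10], $V_k(\mathfrak g)$ is then rational for
$$\omega_h=\omega+h(-2)\mathbf 1$$
whenever $h$ is a rational point of the open fundamental alcove. The same paper treats a list of affine superalgebras and minimal $W$-algebras, each an extension by one irreducible module. Related results cover $osp(1|2n)$ in category $\mathcal O$ [GS], the $\mathbb Q$-graded rationality of $osp(1|2)$ [LW], and stable rationality of admissible $W$-algebras of standard Levi type [AEL].

We remove both the nilpotency hypothesis and the restriction on the extension. Let $V$ be a tensor product of admissible affine vertex operator algebras. Let $U$ be any simple vertex operator superalgebra containing $V$ with the same Virasoro element. We prove that **a weak $U$-module is completely reducible as soon as each Chevalley generator of $\hat{\mathfrak n}_+$ acts locally finitely on it** (Theorem 4.3). Already for $U=V_k(\mathfrak g)$ with $k\notin\mathbb Z$, this category has uncountably many irreducible objects, which we classify in Theorem 4.4. For $sl_2$, the additional objects are the Whittaker modules constructed by Adamović [Ad].

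It follows that $U$ is $\omega_h$-rational for every rational $h$ in the open alcove. More precisely, it is $\omega_h$-rational exactly when its Zhu algebra is finite dimensional (Theorem 6.2).

For $V_k(\mathfrak g)$ we decide rationality for all Virasoro elements (Theorem 6.4). It is equivalent to semisimplicity of the Zhu algebra. If $k\notin\mathbb Z_{\ge0}$, it holds exactly when $k$ is admissible and the Virasoro element is conjugate to some $\omega_h$ with
$$\alpha(h)=0\ \Longrightarrow\ 2k/(\alpha|\alpha)\in\mathbb Z\qquad\text{for every root }\alpha .$$
Thus the open alcove is the full answer, up to conjugacy, except at denominator $2$ in types $B,C,F_4$ and denominator $3$ in type $G_2$. In those cases the walls of short roots must be added. The same denominators are exceptional for principal subspaces [LM]. For a general extension, we treat Virasoro elements other than the $\omega_h$ only under the low weight condition (5.1).

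The proofs use the theorems of Arakawa and Lin and the results of [CMSY, EP] on ordinary modules. Twisted localization is due to Mathieu [Ma], and Enright functors were applied to admissible modules in [GS]. The comparison with Whittaker modules uses Backelin's functor [B], in the spirit of [MS]. Conformal vectors of CFT type were studied by Moriwaki [Mo].

Section 2 collects the tools. Section 3 proves complete reducibility for extensions in the locally nilpotent case, and Section 4 passes to the locally finite case. Section 5 gives a normal form for Virasoro elements. Section 6 contains the rationality theorems.

## 2. Preliminaries

### 2.1. Basics

We follow the conventions of [Lin, Section 2]. A *Virasoro element* of a vertex superalgebra $U$ is an even vector $\omega$ whose modes $L(n)=\omega_{(n+1)}$ satisfy the Virasoro relations, with $L(-1)$ equal to the translation operator $D$. We also require $L(0)$ to be diagonalizable, with rational eigenvalues bounded below and finite dimensional eigenspaces $U_n$.

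For $u\in U_n$, the mode $u_{(m)}$ has degree $n-m-1$. A weak module is *$\omega$-admissible* if it has a compatible grading $M=\bigoplus_{n\in\mathbb R_{\ge0}}M(n)$. We call $U$ *$\omega$-rational* if every such module is a direct sum of irreducible $\omega$-admissible modules. Complete reducibility as weak modules suffices for this, because the degree zero part of a projection onto a graded submodule is again such a projection.

We use two facts about the Zhu algebra $Zhu_\omega(U)$; see [DK] and [Lin, Section 2.5].

* **(Z1)** The modes of degree zero make $M(0)$ a $Zhu_\omega(U)$-module, and every $Zhu_\omega(U)$-module arises in this way.
* **(Z2)** If $U$ is $\omega$-rational, then $Zhu_\omega(U)$ is semisimple. If $Zhu_\omega(U)$ is semisimple, it is finite dimensional, since it has countable dimension.

**Lemma 2.1.** *Let $\mathcal T$ be an algebra graded by a finite abelian group. A graded $\mathcal T$-module with no proper nonzero graded submodule is completely reducible.*

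*Proof.* Each nonzero homogeneous component is irreducible over $\mathcal T_0$, so the module has finite length. Its socle is nonzero and stable under the character group. Hence the socle is graded, and so is the whole module. ∎

### 2.2. Affine vertex operator algebras and their extensions

Let $\mathfrak g$ be a simple Lie algebra with Cartan subalgebra $\mathfrak h$, root lattice $Q$ and highest root $\theta$, where $(\theta|\theta)=2$. Let $k\ne-h^\vee$. We write $V^k(\mathfrak g)$ for the universal affine vertex algebra and $V_k(\mathfrak g)$ for its simple quotient. Enveloping algebras are denoted by $\mathcal U(\cdot)$.

Put $\tilde{\mathfrak g}=\hat{\mathfrak g}\oplus\mathbb Cd$, with Cartan subalgebra $\tilde{\mathfrak h}$. On weak modules, $d$ acts as $-L(0)$. The affine simple roots and Chevalley generators are $\alpha_i,e_i,f_i$ for $i\in I=\{0,\dots,l\}$. The $e_i$ generate $\hat{\mathfrak n}_+=\mathfrak n_+\oplus t\mathfrak g[t]$. Let $\hat W\subset\widetilde W$ be the affine and extended affine Weyl groups, and put $w\cdot\lambda=w(\lambda+\hat\rho)-\hat\rho$.

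Let $\Delta(\lambda)$ be the set of real roots $\beta$ with $\langle\lambda+\hat\rho,\beta^\vee\rangle\in\mathbb Z$. Then
$$\alpha+n\delta\in\Delta(k\Lambda_0)\iff 2nk/(\alpha|\alpha)\in\mathbb Z.\tag{2.1}$$
A weight $\lambda$ is *regular dominant* if $\langle\lambda+\hat\rho,\beta^\vee\rangle\notin\mathbb Z_{\le0}$ for all positive real roots $\beta$. The level $k$ is *admissible* if $k\in\mathbb Q$ and $k\Lambda_0$ is regular dominant.

Let $\Sigma_k$ be the set of $\lambda\in\tilde{\mathfrak h}^*$ for which the irreducible highest weight module $L(\lambda)$ is a weak $V_k(\mathfrak g)$-module.

**Theorem 2.2.** *Let $k$ be admissible.*

1. [A2] *The set $\Sigma_k$ is finite. It consists of the regular dominant weights $\lambda$ of level $k$ with $|\lambda+\hat\rho|^2=|\rho|^2$ and $\Delta(\lambda)=y\Delta(k\Lambda_0)$ for some $y\in\widetilde W$.*
2. [A1] *Every homogeneous $\mathfrak g$-invariant of positive degree in $S(\mathfrak g)$ is nilpotent in $V_k(\mathfrak g)/C_2(V_k(\mathfrak g))$.*
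3. [Lin, Theorem 3.9] *A weak $V_k(\mathfrak g)$-module on which $\hat{\mathfrak n}_+$ acts locally nilpotently is a direct sum of modules $L(\lambda)$ with $\lambda\in\Sigma_k$.*

More generally, let $V=\bigotimes_jV_{k_j}(\mathfrak g_j)$ be a finite tensor product, with canonical Virasoro element $\omega$. We then put $\mathfrak g=\bigoplus\mathfrak g_j$ and form $\hat{\mathfrak g}$, $I$, $\hat{\mathfrak n}_+$, $\widetilde W$ componentwise. Theorem 2.2(3) holds for $V$ when the levels are admissible, as one sees by applying it to one factor at a time.

A *conformal extension* of $V$ is a simple vertex superalgebra $U$ which contains $V$ in its even part and has $\omega$ as a Virasoro element. The case $U=V$ is included. Define

* $\mathcal F(U)$: the weak $U$-modules on which every $e_i$ acts locally finitely;
* $\mathcal C(U)$: the weak $U$-modules on which every $e_i$ acts locally nilpotently.

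Call $J\subset I$ *proper* if it contains no connected component of $I$. The $e_i,f_i$ with $i\in J$ then generate a finite dimensional semisimple Lie algebra $\mathfrak l_J$. Let $\mathfrak u_\pm$ be the sum of the positive, respectively negative, root spaces outside $\mathfrak l_J$.

Let $\mathcal M$ be the Lie superalgebra of formal modes of $U$. In it,
$$[x(m),u_{(n)}]=\sum_{j\ge0}\binom mj(x(j)u)_{(m+n-j)}.$$
The space $\mathcal U(\mathfrak g[t])u$ is finite dimensional. Hence each real root vector acts nilpotently on the span of its modes. With the PBW theorem this gives:

**(M)** The $\mathfrak l_J$-submodule of $\mathcal M$ generated by $u_{(n)}$ is finite dimensional. It lies in the span of the modes $u'_{(n')}$ with $u'\in\mathcal U(\mathfrak g[t])u$ and $|n'-n|$ bounded independently of $n$.

**Lemma 2.3.** *Let $M\in\mathcal F(U)$. Then $\hat{\mathfrak n}_+$ acts locally finitely on $M$. Moreover $M=\bigoplus_\psi M_\psi$, where $\psi$ runs over the characters of $\hat{\mathfrak n}_+$ and the generalized eigenspaces $M_\psi$ are submodules. In particular, $M\in\mathcal C(U)$ if and only if $\hat{\mathfrak n}_+$ acts locally nilpotently.*

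*Proof.* We use an argument of Fernando and Kac. The finite dimensional nilpotent Lie algebra $\mathfrak a=\hat{\mathfrak n}_+/t^n\mathfrak g[t]$ acts on the vectors killed by $t^n\mathfrak g[t]$. Since $e^{se_i}ye^{-se_i}=e^{s\,\mathrm{ad}\,e_i}y$, the span of the locally finite elements of $\mathfrak a$ is stable under each $\mathrm{ad}\,e_i$. It therefore equals $\mathfrak a$, and the PBW theorem gives local finiteness.

This yields the decomposition. Its summands are submodules because each $\mathrm{ad}\,e_i$ is locally nilpotent on $\mathcal M$. ∎

### 2.3. Zhu algebras

Let $\mathfrak g$ be simple and $J$ proper, and put $\tilde{\mathfrak l}_J=\mathfrak l_J+\tilde{\mathfrak h}$. Let $A_J$ be the quotient of $\mathcal U(\tilde{\mathfrak l}_J)$ by the common annihilator of the spaces $M^{\mathfrak u_+}$, where $M$ runs over the weak $V_k(\mathfrak g)$-modules. Grade $\tilde{\mathfrak g}$ by giving $f_i$ degree zero for $i\in J$ and any positive degree otherwise.

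**Lemma 2.4.** *Every $A_J$-module $E$ is the degree zero part of a graded quotient of $\mathrm{Ind}_{\tilde{\mathfrak l}_J+\mathfrak u_+}^{\tilde{\mathfrak g}}E$ which is a weak $V_k(\mathfrak g)$-module. In particular, the weight of any highest weight vector of $E$ lies in $\Sigma_k$.*

*Proof.* Let $\mathcal R$ be the span of $d+L(0)$ and the modes of the maximal ideal of $V^k(\mathfrak g)$. It is graded and $\mathrm{ad}\,\tilde{\mathfrak g}$-stable. So $\mathcal R\,\mathrm{Ind}E=\mathcal U(\mathfrak u_-)\mathcal RE$ is a graded submodule, with degree zero part $\mathcal R_0E$.

By normal ordering, a mode of degree zero acts on the $\mathfrak u_+$-invariants of all weak $V^k(\mathfrak g)$-modules as one fixed element of $\mathcal U(\tilde{\mathfrak l}_J)$. For an operator in $\mathcal R_0$, this element vanishes in $A_J$. Thus $\mathcal R_0E=0$, and $\mathrm{Ind}E/\mathcal R\,\mathrm{Ind}E$ is the required module. ∎

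### 2.4. Localization

Let $M$ be a weak $U$-module on which $f=f_i$ is injective, and put $M_f=\mathbb C[f^{\pm1}]\otimes_{\mathbb C[f]}M$. Let $z$ belong to a commutative $\mathbb C$-algebra $R$. We write $f^zM_f$ for the space $R\otimes M_f$, with $f^n\otimes m$ denoted by $f^{z+n}m$.

**Lemma 2.5.** *The formula*
$$a\,f^ym=\sum_{j\ge0}\binom yjf^{y-j}\big((-\mathrm{ad}f)^ja\big)m\qquad(a\in\mathcal M,\ y\in z+\mathbb Z)$$
*makes $f^zM_f$ a weak $U$-module. Twisting again by $f^{-z}$ gives back $R\otimes M_f$.*

*Proof.* By (M), the sum is finite and $u_{(n)}f^ym=0$ for large $n$, uniformly in $y$. We must check that the formula is well defined and that the vacuum and Borcherds identities hold.

Each of these has the form $\sum_{j=0}^rp_j(y)f^{y-j}m_j=0$, with polynomials $p_j$ and vectors $m_j\in M$ independent of $y$. It holds in $M$ for all large integers $y$. Since $f$ is injective, the polynomial $\sum_jp_j(y)f^{r-j}m_j$ vanishes identically. The last assertion follows by the same interpolation. ∎

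**Corollary 2.6.** *Let $\lambda\in\Sigma_k$, and suppose that $n_i=\langle\lambda+\hat\rho,\alpha_i^\vee\rangle\notin\mathbb Z_{>0}$. Then $s_i\cdot\lambda\in\Sigma_k$. If $n_i=0$, there is a weak $V_k(\mathfrak g)$-module $M$ such that $\mathfrak h$ is not semisimple on $M^{\hat{\mathfrak n}_+}$.*

*Proof.* The operator $f_i$ is injective on $L(\lambda)$, since its torsion is a proper submodule. For a highest weight vector $v$, the vector $f_i^zv$ has weight $\lambda-z\alpha_i$ and is killed by $e_j$ for $j\ne i$. Also
$$e_if_i^zv=z(n_i-z)f_i^{z-1}v.\tag{2.2}$$
Take $R=\mathbb C$ and $z=n_i$ for the first assertion. Take $R=\mathbb C[z]/(z^2)$ for the second. ∎

## 3. Extensions of affine vertex operator algebras

In Sections 3 and 4, all levels are admissible and $U$ is a conformal extension of $V$. Here we show that $\mathcal C(U)$ is semisimple.

By Theorem 2.2, $U$ is a finite direct sum of irreducible ordinary $V$-modules. Grade $U$ by parity, conformal weight modulo $\mathbb Z$, and $\mathfrak h$-weight modulo $Q$:
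$$U=\bigoplus_{a\in\mathsf A}U^a,\qquad U^a\ne0 .$$
For subsets $X\subset U$ and $N$ of a module, let $X\cdot N$ be the span of the vectors $u_{(n)}m$ with $u\in X$ and $m\in N$. By [LL, Section 4.5], we have $U^b\cdot(U^a\cdot N)\subset U^{a+b}\cdot N$. The same reference shows that, since $U$ is simple, no nonzero homogeneous $u\in U$ has all its modes vanishing on a given nonzero homogeneous vector.

Therefore the finite set $\mathsf A$ is a group. Also $U^0\supset V$ is a simple $\mathbb Z$-graded vertex operator algebra, because $U\cdot v=U$ for every nonzero $v\in U^0$. The next proposition extends [Lin, Theorem 4.2].

**Proposition 3.1.** *A weak $U$-module which is completely reducible over $U^0$ is completely reducible over $U$.*

*Proof.* Let $N$ be an irreducible $U^0$-submodule of fixed parity. The external direct sum $\tilde N=\bigoplus_aU^a\cdot N$ is an $\mathsf A$-graded weak $U$-module. It maps onto the submodule generated by $N$.

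If $0\ne m\in U^a\cdot N$, then $0\ne U^{-a}\cdot m\subset N$, so $m$ generates $\tilde N$. Lemma 2.1, applied to the algebra generated by the modes and the parity operator, shows that $\tilde N$ is completely reducible. The submodules $N$ span the given module. ∎

**Proposition 3.2.** *A weak $U^0$-module which is a direct sum of ordinary $V$-modules is completely reducible.*

*Proof.* The category $\mathcal K$ of ordinary $V$-modules is finite and semisimple. It is a braided tensor category under the vertex tensor product; see [CHY] for one factor and [CKM, Section 5] for several. Since $V$ is self-contragredient, $\mathcal K$ is an r-category [ALSW]. A finite semisimple braided r-category is rigid [EP, Corollary 1.3], so $\mathcal K$ is a braided fusion category.

In this situation [CMSY, Theorem 1.3(2)] applies to any simple $\mathbb Z$-graded vertex operator algebra extension of $V$ lying in $\mathcal K$. It states that the modules of the extension which lie in $\mathcal K$ form a fusion category. In particular, the $U^0$-modules in $\mathcal K$ are completely reducible.

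Now let $N$ be an irreducible $V$-submodule of the given module. Any finite length $V$-module quotient of $U^0\cdot N$ receives a surjective intertwining operator from $U^0\times N$. It is therefore a quotient of $U^0\boxtimes_VN$. Hence $U^0\cdot N$ has finite length and lies in $\mathcal K$. These $U^0$-submodules span the module. ∎

The $\mathfrak h$-weights of $U^0$ lie in $Q$. Thus each object of $\mathcal C(U^0)$ is a direct sum of submodules whose $\hat{\mathfrak h}$-weights lie in a single coset $\xi$ modulo $Q$. Here $\hat{\mathfrak h}=\mathfrak h\oplus\bigoplus_j\mathbb CK_j$. Let $\mathcal C_\xi$ be the corresponding subcategory. The set $\Delta(\xi)$ of integral roots is well defined.

**Proposition 3.3.** *The categories $\mathcal C_\xi$ and $\mathcal C_{w\xi}$ are equivalent for every $w\in\hat W$.*

*Proof.* It suffices to treat $w=s_i$. Choose $z\in\mathbb C$ representing $\xi(\alpha_i^\vee)$ modulo $\mathbb Z$. If $z\in\mathbb Z$, then $s_i\xi=\xi$.

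Otherwise, every $N\in\mathcal C_\xi$ is a direct sum of irreducible Verma modules over $\mathfrak l_{\{i\}}\cong sl_2$. Put $f=f_i$, and let $N'$ be the submodule of $f^zN_f$ on which $e_i$ is locally nilpotent. The other $e_j$ commute with $f$, so $N'\in\mathcal C_{s_i\xi}$.

Apply (2.2) to each $sl_2$-summand. It shows that $N'_f=f^zN_f$, and that $N$ is the part of $N_f$ on which $e_i$ is locally nilpotent. The same construction with $-z$ therefore recovers $N$ from $N'$. By symmetry, the two functors are inverse equivalences. ∎

**Theorem 3.4.** *Every module in $\mathcal C(U)$ is completely reducible.*

*Proof.* By Proposition 3.1, it suffices to treat a nonzero $N\in\mathcal C_\xi$. Let $\Phi$ be the integral root system of the vacuum weight. By Theorem 2.2, $\Delta(\xi)=w\pi\Phi$, where $w\in\hat W$ and $\pi\in\widetilde W$ has length zero. By Proposition 3.3 we may assume that $w=1$.

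The finite Weyl group lifts to automorphisms of $U^0$. Each coweight has integral eigenvalues on $U^0$, so it defines a spectral flow autoequivalence of the weak $U^0$-modules [Li]. Together these give an autoequivalence which twists the $\hat{\mathfrak g}$-action by a lift of $\pi$. This lift preserves $\hat{\mathfrak n}_+$, so we may assume that $\Delta(\xi)=\Phi$.

Now every root of $\mathfrak g$ is integral. The highest weights of the $V$-summands of $N$ are regular dominant, hence dominant integral for $\mathfrak g$. These summands are therefore ordinary, and Proposition 3.2 applies. ∎

For $U=V$, this theorem is Theorem 2.2(3), and no tensor category theory is needed.

## 4. Semisimplicity of the category $\mathcal F(U)$

We reduce the study of $\mathcal F(U)$ to Theorem 3.4 by comparing Whittaker modules with highest weight modules over $\mathfrak l_J$.

### 4.1. Whittaker modules in finite type

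Let $\mathfrak l=\mathfrak n_-\oplus\mathfrak t\oplus\mathfrak n$ be reductive, and let $Z$ be the center of $\mathcal U(\mathfrak l)$. Let $\psi$ be a character of $\mathfrak n$ which is nonzero on every simple root vector. Write $\mathrm{Wh}(E)$ for the $\psi$-eigenspace of a module $E$, and $\chi_\mu$ for the central character of highest weight $\mu$. We use the following classical results.

* **(K1)** [Ko2, Sk] The functor $\mathrm{Wh}$ is an equivalence from the modules on which all $x-\psi(x)$, $x\in\mathfrak n$, are locally nilpotent to the $Z$-modules. Let $Y_\chi$ be the irreducible module corresponding to a character $\chi$ of $Z$.
* **(K2)** [Ko2, Di] The module $Y_\chi$ and every Verma module of central character $\chi$ have annihilator $\mathcal U(\mathfrak l)\ker\chi$.

Now let $\mathfrak l$ be semisimple, with root lattice $Q_{\mathfrak l}$. A coset $c\in\mathfrak t^*/Q_{\mathfrak l}$ is *generic* if no root is integral for it. For such $c$ define two categories.

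* $\mathcal O_c$ consists of the modules on which $\mathfrak n$ is locally nilpotent and $\mathfrak t$ is locally finite, with generalized weights in $c$.
* $\mathcal W_c$ consists of the modules in (K1) on which $Z$ is locally finite, with generalized characters $\chi_\mu$, $\mu\in c$.

For $N\in\mathcal O_c$ of finite length, let $\bar N$ be the product of its generalized weight spaces. Let $\Gamma N\subset\bar N$ be the generalized $\psi$-eigenspace of $\mathfrak n$. Extend $\Gamma$ by direct limits.

**Proposition 4.1.** *For generic $c$, the functor $\Gamma:\mathcal O_c\to\mathcal W_c$ is an equivalence. For finite dimensional $F$ there are natural identifications $\Gamma(F\otimes N)=F\otimes\Gamma N$, compatible with iterated tensor products. Under them, $\Gamma$ takes the action map $\mathfrak l\otimes N\to N$ to the action map of $\Gamma N$.*

*Proof.* A Weyl group element $w$ with $w\cdot\mu\in\mu+Q_{\mathfrak l}$ is a product of reflections in roots integral for $\mu$ [H, Theorem 3.4]. Hence the weights in $c$ are regular, have distinct central characters, and have irreducible Verma modules. It follows that $N\mapsto N^{\mathfrak n}$ is an equivalence from $\mathcal O_c$ to the locally finite $S(\mathfrak t)$-modules with weights in $c$. Its inverse is induction.

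Let $N$ be induced from a finite dimensional $S(\mathfrak t)$-module $B$ with a single weight $\mu$. Let $\mathrm{pr}:\bar N\to B$ be the projection. The map
$$\bar N\to\mathrm{Hom}(\mathcal U(\mathfrak n),B),\qquad m\mapsto\big(x\mapsto\mathrm{pr}(xm)\big)$$
is bijective. For $\dim B=1$ this is nondegeneracy of the Shapovalov form, and the general case follows by filtering $B$.

Thus $\mathrm{pr}$ gives a natural $Z$-isomorphism $\mathrm{Wh}(\Gamma N)\cong B$. Since $\mu$ is regular, the Harish-Chandra homomorphism identifies the completion of $Z$ at $\chi_\mu$ with that of $S(\mathfrak t)$ at $\mu$. The equivalence now follows from (K1).

The other assertions hold because $\overline{F\otimes N}=F\otimes\bar N$ and $\mathfrak n$ acts nilpotently on $F$. ∎

### 4.2. Whittaker vectors in weak modules

For a character $\psi$ of $\hat{\mathfrak n}_+$, put $J(\psi)=\{i\mid\psi(e_i)\ne0\}$. A *Whittaker vector* is a nonzero $\psi$-eigenvector of $\hat{\mathfrak n}_+$. Every nonzero module with $M=M_\psi$ has one. For simple $\mathfrak g$ and proper $J$, put
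$$\Sigma_{k,J}=\{\lambda\in\Sigma_k\mid\text{no root of }\mathfrak l_J\text{ lies in }\Delta(\lambda)\}.$$

**Proposition 4.2.** *Let $v$ be a Whittaker vector in a weak $V_k(\mathfrak g)$-module. Then $J=J(\psi)$ is proper. If $Z$ is the center of $\mathcal U(\tilde{\mathfrak l}_J)$, then $Zv$ is finite dimensional, and its characters are of the form $\chi_\lambda$ with $\lambda\in\Sigma_{k,J}$.*

*Proof.* Suppose that $J=I$. Write $e_0=x_{-\theta}(1)$. Define $\zeta\in\mathfrak g^*$ by $\zeta(e_i)=\psi(e_i)$ for $i\ge1$ and $\zeta(x_{-\theta})=\psi(e_0)$, and let it vanish on $\mathfrak h$ and the other root spaces. This is a cyclic element, so it is not nilpotent [Ko1].

By Theorem 2.2(2), there is a homogeneous invariant $p$ of degree $r>0$ with $p(\zeta)\neq0$ which vanishes in the $C_2$-algebra. Thus $p$ is the image of a vector $u$ in the maximal ideal of $V^k(\mathfrak g)$, of conformal weight $r$ and $\mathfrak h$-weight zero. Apart from the terms of $p$, the PBW monomials of $u$ have fewer than $r$ factors.

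Grade $\hat{\mathfrak g}$ by height, so that $\delta$ has height equal to the Coxeter number $\mathsf h$. Since $p$ has weight zero and $p(\zeta)\ne0$, the number $\mathsf h$ divides $r$. Hence $u$ has a mode of height $r$. This mode is a sum of products of at most $r$ homogeneous elements, of total height $r$.

Such a product kills $v$ if one factor has height at least $2$. Indeed, move that factor to the right, where it kills $v$. Each commutator term has fewer than $r$ factors, so it again has a factor of height at least $2$, and we use induction.

The remaining products have $r$ factors of height one, and together they act on $v$ by $p(\zeta)$. This is a contradiction, since every mode of $u$ acts as zero. So $J$ is proper.

Now $\mathfrak u_+v=0$, so $\mathcal U(\tilde{\mathfrak l}_J)v$ is an $A_J$-module. Let $\chi$ be a character of $Z$ vanishing on $\mathrm{Ann}_Zv$. By (K1), $Y_\chi$ is a quotient of this module. By (K2), every Verma module of central character $\chi$ is then an $A_J$-module.

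Lemma 2.4 gives $\lambda\in\Sigma_k$ whenever $\chi_\lambda=\chi$. There are thus finitely many such $\chi$, and $Zv$ is finite dimensional. Finally, a root $\beta$ of $\mathfrak l_J$ cannot be integral for $\lambda$, since $\lambda$ and $s_\beta\cdot\lambda$ are both regular dominant. ∎

### 4.3. Complete reducibility

**Theorem 4.3.** *Let $U$ be a conformal extension of a tensor product of affine vertex operator algebras at admissible levels. Every weak $U$-module on which each $e_i$ acts locally finitely is completely reducible.*

*Proof.* By Proposition 3.1 and Lemma 2.3, we may assume that $U=U^0$ and that the module is $M=M_\psi\neq0$. Proposition 4.2, applied to each factor, shows that $J=J(\psi)$ is proper. Put $\mathfrak l=\mathfrak l_J$, and let $Z$ be the center of $\mathcal U(\mathfrak l)$. Let $\mathsf B$ be the finite quotient of the weight lattice of $\mathfrak l$ by $Q_{\mathfrak l}$. By (M), $\mathcal M=\bigoplus_{b\in\mathsf B}\mathcal M_b$ is a sum of finite dimensional $\mathfrak l$-modules.

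*Step 1: decomposition over $\mathfrak l$.* For generic $c$, let $M^c$ be the largest $\mathfrak l$-submodule of $M$ in $\mathcal W_c$. Proposition 4.1 gives $\mathcal M_bM^c\subset M^{c+b}$. So $M'=\sum_cM^c$ is a $U$-submodule.

Suppose that $M/M'\ne0$. By Proposition 4.2, it has a Whittaker vector which is a $Z$-eigenvector with generic character. Since $Z$ is Noetherian, any lift of this vector is $Z$-finite with generic characters. The lift therefore lies in $M'$, a contradiction. Hence $M=M'$.

Fix a generic $c$. The external direct sum
$$\tilde M=\bigoplus_{b\in\mathsf B}M^{c+b}$$
is a $\mathsf B$-graded weak $U$-module with a homomorphism to $M$. As $c$ varies, the images span $M$. It suffices to show that $\tilde M$ is completely reducible.

*Step 2: transport of the action.* Write $M^{c+b}=\Gamma N_b$ with $N_b\in\mathcal O_{c+b}$, and put $N=\bigoplus_bN_b$. The action maps of $\tilde M$ are $\mathfrak l$-homomorphisms. By Proposition 4.1, they are the images under $\Gamma$ of unique maps $\mathcal M_{b'}\otimes N_b\to N_{b+b'}$.

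Thus the tensor algebra $\mathcal T$ of $\mathcal M$ acts on $N$. By the last assertion of Proposition 4.1, the modes belonging to $\mathfrak l$ act by the given $\mathfrak l$-action.

Let $N'\subset N$ be an $\mathfrak l$-submodule of finite length. Then
$$\mathrm{Ann}_{\mathcal T}N'=\mathrm{Ann}_{\mathcal T}\Gamma N'.\tag{4.1}$$
Indeed, both sides are $\mathfrak l$-submodules of $\mathcal T$. For a finite dimensional submodule $F\subset\mathcal T$, the functor $\Gamma$ is faithful and takes $F\otimes N'\to N$ to $F\otimes\Gamma N'\to\tilde M$.

*Step 3: $N$ belongs to $\mathcal C(U)$.* The $\mathfrak l$-module $\Gamma N'$ is finitely generated. By (M), it is killed by $u_{(n)}$ for all large $n$. By (4.1), so is $N'$. On these two spaces, each Borcherds identity therefore reduces to the vanishing of the same element of $\mathcal T$. So (4.1) transfers it to $N'$, and likewise the vacuum axiom. Hence $N$ is a weak $U$-module.

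The $e_i$ with $i\in J$ are locally nilpotent on $N$ by definition. Since $\psi(\mathfrak u_+)=0$, a power of $\mathfrak u_+$ kills the generators of $\Gamma N'$. As $\mathfrak l$ normalizes $\mathfrak u_+$, this power kills $\Gamma N'$, and hence $N'$. Therefore $N\in\mathcal C(U)$.

*Step 4: conclusion.* By Theorem 3.4, $N$ is completely reducible. Its submodules are graded by weights, and $\Gamma$ identifies them with the $\mathsf B$-graded submodules of $\tilde M$. So $\tilde M$ is a direct sum of modules satisfying the hypothesis of Lemma 2.1. It is therefore completely reducible. ∎

Let $\mathfrak g$ be simple, let $J=J(\psi)$ be proper, and let $W_J$ be the Weyl group of $\mathfrak l_J$. The module $\mathrm{Ind}_{\tilde{\mathfrak l}_J+\mathfrak u_+}^{\tilde{\mathfrak g}}Y_{\chi_\lambda}$ is graded by a central element of $\tilde{\mathfrak l}_J$ and has irreducible top. So it has a unique irreducible quotient $L(\lambda,\psi)$.

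**Theorem 4.4.** *For admissible $k$, the irreducible objects of $\mathcal F(V_k(\mathfrak g))$ are the modules $L(\lambda,\psi)$, where $J=J(\psi)$ is proper and $\lambda$ runs over $\Sigma_{k,J}$ modulo the dot action of $W_J$. They are pairwise non-isomorphic. If $k\notin\mathbb Z$, there are uncountably many.*

*Proof.* By Proposition 4.2, an irreducible object contains a Whittaker vector of central character $\chi_\lambda$ with $\lambda\in\Sigma_{k,J}$. It is therefore $L(\lambda,\psi)$.

Conversely, let $\lambda\in\Sigma_{k,J}$. The highest weight vector of $L(\lambda)$ generates an irreducible Verma module over $\tilde{\mathfrak l}_J$, and this is an $A_J$-module. By (K2), so are $Y_{\chi_\lambda}$ and the other Verma modules with this central character. Lemma 2.4 shows that $L(\lambda,\psi)$ is a weak $V_k(\mathfrak g)$-module and that $\Sigma_{k,J}$ is $W_J$-stable.

The module determines $\psi$, and its $\mathfrak u_+$-invariants are $Y_{\chi_\lambda}$. This gives the non-isomorphism. Finally, if $k\notin\mathbb Z$, then $k\Lambda_0\in\Sigma_{k,\{0\}}$, and $\psi(e_0)$ can be any nonzero number. ∎

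## 5. Virasoro elements

In this section $U$ is either $V_k(\mathfrak g)$ at a noncritical level or a conformal extension at admissible levels. Let $\theta_j$ be the highest root of $\mathfrak g_j$. Let $\mathcal H$ be the set of rational dominant $h\in\mathfrak h$ such that $\theta_j(h)<1$ whenever $k_j\notin\mathbb Z_{\ge0}$.

For $h\in\mathcal H$, the vector $\omega_h=\omega+Dh$ is a Virasoro element of $U$, with grading operator $L(0)-h(0)$; compare [Lin, Proposition 2.6]. The finiteness conditions can be checked on each factor of each irreducible $V$-summand. They follow from the PBW theorem when $\theta_j(h)<1$. In the integrable case they hold because conformal weights grow at least quadratically with the $\mathfrak h$-weight.

We consider the condition
$$(U_0)_{\bar0}=\mathbb C\mathbf 1,\qquad(U_1)_{\bar0}=\mathfrak g,\qquad(U_n)_{\bar0}=0\ \text{ for }n<1,\ n\ne0.\tag{5.1}$$
It holds for $V_k(\mathfrak g)$ with $k\ne0$, and for the examples of [Lin, Sections 5 and 6].

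**Lemma 5.1.** *Assume (5.1). If $u\in U$ is even and $u_{(0)}=0$, then $u\in\mathbb C\mathbf 1+DU$.*

*Proof.* We may assume that $u\in U_n$. The case $n=0$ is clear. For $n=1$ we get $u=0$, since $\mathfrak g$ has no center. For $n>1$, skew-symmetry gives
$$0=u_{(0)}\omega=D\big((n-1)u+Du'\big)$$
for some $u'\in U_{n-1}$. A vector killed by $D$ is central and so has weight zero. Thus $(n-1)u=-Du'$. ∎

**Theorem 5.2.** *Assume (5.1), and let $\omega'$ be any Virasoro element of $U$. There are $h\in\mathcal H$ and a vertex superalgebra automorphism carrying $L'(0)=\omega'_{(1)}$ to $L(0)-h(0)$. If $U=V_k(\mathfrak g)$ and $k\notin\mathbb Z_{\ge0}$, this automorphism carries $\omega'$ to $\omega_h$.*

*Proof.* Apply Lemma 5.1 to $\omega'-\omega$. It gives
$$L'(0)=X+\sum_{m>0}\partial_m,\qquad X=L(0)-h(0),$$
where $h\in\mathfrak g$ and $\partial_m\in\mathfrak d_m=\{a_{(0)}\mid a\in(U_{m+1})_{\bar0}\}$. Here $m$ runs over a discrete set.

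The operator $L'(0)$ preserves each $U_{\ge n}$. It acts on the even part of $U_{\ge1}/U_{>1}$ as $1-\mathrm{ad}\,h$. Hence $h$ is semisimple with rational eigenvalues. After an inner automorphism, we may assume that $h\in\mathfrak h$ is dominant.

We now use the Poincaré–Dulac normal form argument on $\bar U=\prod_nU_n$. Suppose that the terms of degree less than $m$ have been removed. Since $\mathrm{ad}X$ is diagonalizable on $\mathfrak d_m$, we can write $\partial_m=\partial'+[X,\eta]$ with $\eta,\partial'\in\mathfrak d_m$ and $[X,\partial']=0$.

Conjugation by $e^\eta$ replaces $\partial_m$ by $\partial'$. The resulting operator is diagonalizable on each $U_{\ge n}/U_{>n+m}$, where it acts as $X+\partial'$. Its nilpotent part $\partial'$ must therefore vanish.

The product of these exponentials converges to a bijection $\phi$ of $\bar U$. It preserves the vacuum and all products, and satisfies $\phi L'(0)=X\phi$.

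We check that $\phi(U)=U$. An eigenspace of $L'(0)$ in $U$ is finite dimensional and maps onto the corresponding eigenspace of every $U/U_{>n}$. It is thus the full eigenspace in $\bar U$. So the eigenspaces of $X$ in $\bar U$ are finite dimensional too. Being products of their homogeneous components, they lie in $U$. Hence $\phi$ restricts to an automorphism of $U$.

If $k_j\notin\mathbb Z_{\ge0}$, the vectors $x_{\theta_j}(-1)^n\mathbf 1$ are nonzero and have $X$-eigenvalues $n(1-\theta_j(h))$. This forces $\theta_j(h)<1$. So $h\in\mathcal H$.

In the last case of the theorem, $\ker X=\mathbb C\mathbf 1$. The vector $u=\phi(\omega')-\omega_h$ satisfies $u_{(0)}=u_{(1)}=0$ and $Xu=2u$. Since $(Dw)_{(1)}=-w_{(0)}$, two applications of Lemma 5.1 give $u\in\mathbb C\mathbf 1+D^2U$. Taking components of $X$-weight $2$, we obtain $u\in D^2(\ker X)=0$. ∎

## 6. Rationality of affine vertex operator algebras and their extensions

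We now combine complete reducibility with the normal form of Section 5. First let $\mathfrak g$ be simple, $k\notin\mathbb Z_{\ge0}$ and $h\in\mathcal H$. Put $J=\{i\ge1\mid\alpha_i(h)=0\}$.

The $\omega_h$-degree of $f_i$ is $\alpha_i(h)$ for $i\ge1$, and that of $f_0$ is $1-\theta(h)$. This is a grading of the kind used in Section 2.3. By (Z1) and Lemma 2.4, there is an $\omega_h$-admissible module whose degree zero part is faithful for both $Zhu_{\omega_h}(V_k(\mathfrak g))$ and $A_J$. The image of each algebra is the algebra generated by the modes of degree zero. Hence
$$Zhu_{\omega_h}(V_k(\mathfrak g))\cong A_J.\tag{6.1}$$

**Proposition 6.1.** *Let $k$ be admissible and $J\subset\{1,\dots,l\}$. Then $A_J$ is finite dimensional if and only if $2k/(\alpha_i|\alpha_i)\in\mathbb Z$ for all $i\in J$.*

*Proof.* Suppose the condition holds. By (2.1) and Theorem 2.2(1), every real root of the same length as some $\alpha_i$, $i\in J$, is integral for every $\lambda\in\Sigma_k$. Thus the irreducible $\tilde{\mathfrak l}_J$-modules with highest weights in $\Sigma_k$ are finite dimensional.

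Every primitive ideal of $\mathcal U(\tilde{\mathfrak l}_J)$ is the annihilator of an irreducible highest weight module [Du]. By Lemma 2.4, $A_J$ therefore has finitely many primitive ideals, all of finite codimension. It is Noetherian, and its Jacobson radical is nilpotent [Di, Chapter 3]. So it is finite dimensional.

Conversely, suppose the condition fails for $i\in J$. Translation by the $i$-th fundamental coweight gives $y\in\widetilde W$ with $y^{-1}\alpha_i=\alpha_i\pm\delta\notin\Delta(k\Lambda_0)$. The weight $y\cdot k\Lambda_0$ is regular and has level greater than $-h^\vee$. So its orbit under its integral Weyl group contains a regular dominant weight $\lambda$.

Then $\lambda\in\Sigma_k$ and $\alpha_i\notin\Delta(\lambda)$. The highest weight vector of $L(\lambda)$ generates an infinite dimensional cyclic $A_J$-module. ∎

**Theorem 6.2.** *Let $U$ be a conformal extension of $\bigotimes_jV_{k_j}(\mathfrak g_j)$, where all $k_j$ are admissible. Let $h\in\mathcal H$.*

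1. *$U$ is $\omega_h$-rational if and only if $Zhu_{\omega_h}(U)$ is finite dimensional.*
2. *$U$ is $\omega_h$-rational if $2k_j/(\alpha|\alpha)\in\mathbb Z$ for every root $\alpha$ of every $\mathfrak g_j$ with $\alpha(h)=0$. In particular, this holds for regular $h$.*
3. *If (5.1) holds, the equivalence in (1) holds for every Virasoro element of $U$.*

*Proof.* Necessity in (1) is (Z2). Assume either that the Zhu algebra is finite dimensional or that the condition in (2) holds. Let $M$ be $\omega_h$-admissible. By Theorem 3.4, it suffices to show that every $e_i$ is locally nilpotent on $M$.

For a factor with $k_j\in\mathbb Z_{\ge0}$, every weak module is a direct sum of integrable highest weight modules [DLM1], so there is nothing to prove. For the other factors, $e_i$ has negative degree unless $\alpha_i$ is a root of $\mathfrak g_j$ with $\alpha_i(h)=0$.

In this remaining case, let $M'$ be the graded submodule on which $e_i$ is locally nilpotent. Then $e_i$ is injective on $M/M'$. Suppose that $M/M'\ne0$. The degrees of the modes form a discrete group, so $M/M'$ has a nonzero graded summand with a lowest component $E$.

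The space $E$ is a module for $Zhu_{\omega_h}(U)$, and also for the algebra $A_J$ of the $j$-th factor. One of these is finite dimensional, by assumption or by Proposition 6.1. Since $\mathfrak l_{\{i\}}\cong sl_2$ acts on $E$ through both algebras, $e_i$ is nilpotent on $E$. This contradiction proves (1) and (2).

Rationality and the Zhu algebra depend only on the grading. So (3) follows from Theorem 5.2. ∎

**Proposition 6.3.** *Let $k\ne-h^\vee$, and let $J$ be proper. If $A_J$ is finite dimensional and semisimple, then $k$ is admissible.*

*Proof.* The algebra $\mathfrak h$ acts semisimply on every $A_J$-module, and hence on every $M^{\hat{\mathfrak n}_+}$. Put $n_i(\lambda)=\langle\lambda+\hat\rho,\alpha_i^\vee\rangle$. By Corollary 2.6, $n_i(\lambda)\ne0$ for all $\lambda\in\Sigma_k$ and all $i$.

If $k+h^\vee\notin\mathbb Q_{\ge0}$, then $V^k(\mathfrak g)$ is simple [GK], and $\Sigma_k$ contains weights with $n_1=0$. So $k+h^\vee\in\mathbb Q_{>0}$.

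For $\lambda\in\Sigma_k\cap\hat W\cdot k\Lambda_0$, count the positive real roots $\beta$ with $\langle\lambda+\hat\rho,\beta^\vee\rangle\in\mathbb Z_{<0}$. This number is finite. Let $\mathcal X$ be the set of weights where it is least. The reflection $s_i$ lowers the count if $n_i\in\mathbb Z_{<0}$, and preserves it if $n_i\notin\mathbb Z$. By Corollary 2.6, for $\lambda\in\mathcal X$ and each $i$, either $n_i(\lambda)\in\mathbb Z_{>0}$, or $n_i(\lambda)\notin\mathbb Z$ and $s_i\cdot\lambda\in\mathcal X$.

Suppose that $\langle\lambda+\hat\rho,\beta^\vee\rangle\in\mathbb Z_{\le0}$ for some $\lambda\in\mathcal X$ and some positive real root $\beta$. Choose such a pair with $\beta$ of least height. Then $\beta$ is not simple. Take $i$ with $(\beta|\alpha_i)>0$.

If $n_i\in\mathbb Z_{>0}$, then $(\lambda,s_i\beta)$ is a pair of smaller height. Otherwise $(s_i\cdot\lambda,s_i\beta)$ is. This contradiction shows that the weights in $\mathcal X$ are regular dominant. Hence $k\Lambda_0+\hat\rho$ is orthogonal to no real root.

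Finally, suppose that $\langle k\Lambda_0+\hat\rho,\beta^\vee\rangle=-m\in\mathbb Z_{<0}$ for a positive root $\beta=\alpha+n\delta$. Then $n\ge1$. Comparing the norms of $k\Lambda_0+\hat\rho$ and its reflection gives
$$|\rho+m\alpha|^2+2mn(k+h^\vee)=|\rho|^2 .$$
An integral weight shorter than $\rho$ is orthogonal to a root of $\mathfrak g$. So $s_\beta(k\Lambda_0+\hat\rho)$ is orthogonal to a real root, a contradiction. Thus $k\Lambda_0$ is regular dominant. ∎

**Theorem 6.4.** *Let $\mathfrak g$ be simple, let $k\ne-h^\vee$, and let $\omega'$ be any Virasoro element of $V_k(\mathfrak g)$. The following are equivalent.*

1. *$V_k(\mathfrak g)$ is $\omega'$-rational.*
2. *$Zhu_{\omega'}(V_k(\mathfrak g))$ is semisimple.*
3. *$k$ is admissible and $Zhu_{\omega'}(V_k(\mathfrak g))$ is finite dimensional.*
4. *Either $k\in\mathbb Z_{\ge0}$, or $k$ is admissible and $\omega'$ is conjugate under $\mathrm{Aut}\,V_k(\mathfrak g)$ to $\omega_h$ for some $h\in\mathcal H$ such that $2k/(\alpha|\alpha)\in\mathbb Z$ for every root $\alpha$ with $\alpha(h)=0$.*

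*Proof.* If $k\in\mathbb Z_{\ge0}$, all four statements hold by [DLM1] and (Z2). Otherwise Theorem 5.2 allows us to assume that $\omega'=\omega_h$, and (6.1) identifies the Zhu algebra with $A_J$.

Then (1) implies (2) by (Z2), and (2) implies (3) by (Z2) and Proposition 6.3. Every root vanishing on $h$ is $W_J$-conjugate to some $\alpha_i$ with $i\in J$. So (3) implies (4) by Proposition 6.1. Finally, (4) implies (1) by Theorem 6.2(2). ∎

**Remark 6.5.** Let $k$ be admissible with denominator $q>1$, and let $r^\vee$ be the lacing number.

(1) The condition on $h$ in Theorem 6.4 says that $h$ is regular, or that $q=r^\vee$ and $h$ vanishes on no long root. When it holds, (6.1) and Lemma 2.4 give
$$Zhu_{\omega_h}(V_k(\mathfrak g))\cong\bigoplus_{\lambda\in\Sigma_k}\mathrm{End}\,E_\lambda ,$$
where $E_\lambda$ is the irreducible module of highest weight $\lambda|_{\mathfrak h}$ for the centralizer of $h$ in $\mathfrak g$.

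(2) If $q\ne r^\vee$, no generator can be omitted from the hypothesis of Theorem 4.3, even for $U=V_k(\mathfrak g)$. For each $i\in I$ there is $\lambda\in\Sigma_k$ with $\alpha_i\notin\Delta(\lambda)$. For $i=0$ take $k\Lambda_0$, and for $i\ge1$ see the proof of Proposition 6.1. Every $e_j$ with $j\ne i$ is locally nilpotent on $L(\lambda)_{f_i}$. This module is not completely reducible, because every nonzero submodule meets the proper submodule $L(\lambda)$.
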